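\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\bar z}}

\title[A two-parameter approach to quantum dot Dirac operators]{A two-parameter approach to shape optimization for quantum dot Dirac operators and $\overline\partial$-Robin Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
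We give short proofs of the main theorems of Duran, Mas, and Sanz-Perela on quantum dot Dirac operators: the equivalence of their Faber-Krahn inequalities with those for $\overline\partial$-Robin Laplacians, the optimality of the disk near the zigzag boundary conditions, and its optimality for negative mass. All three are read from one closed subset of the plane, in which the zigzag limit is no longer singular. No conformal maps, singular integrals, or weak limits of eigenfunctions are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Electrons in a graphene quantum dot are modeled by a Dirac operator on a planar domain, with a boundary condition from a one-parameter family that contains the infinite mass condition and ends at the two zigzag conditions \cite{BFSV1,BFSV2}. For prescribed area, the disk is expected to minimize the first nonnegative eigenvalue. Duran, Mas, and Sanz-Perela \cite{DMS} proved that this is equivalent to the same property for the $\overline\partial$-Robin Laplacians of \cite{D1}, and they confirmed it near the zigzag conditions. The purpose of this note is to prove their theorems, at full strength, by a simpler argument. No result of \cite{DMS} is assumed.

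\subsection{Quantum dot Dirac operators}

In what follows, $\Omega\subset\R^2\equiv\C$ is a bounded domain with $C^2$ boundary, $\nu$ is its outer unit normal seen as a complex number, and $D$ is a disk with $|D|=|\Omega|$. We write $\dz=\frac12(\partial_1-i\partial_2)$, $\db=\frac12(\partial_1+i\partial_2)$, and
\[
I:=\big(-\tfrac\pi2,\tfrac\pi2\big),\qquad \vartheta(\theta):=\frac{1-\sin\theta}{\cos\theta}.
\]
The function $\vartheta$ is a decreasing homeomorphism from $I$ onto $(0,+\infty)$. In components, the {\bf quantum dot Dirac operator} with parameter $\theta\in I$ and mass $m\in\R$ is
\[
\begin{split}
\Dom(\D_\theta)&:=\{(u,v)\in H^1(\Omega)^2:\ v=i\vartheta(\theta)\nu u\text{ on }\partial\Omega\},\\
\D_\theta(u,v)&:=(mu-2i\dz v,\,-2i\db u-mv).
\end{split}
\]
It is self-adjoint in $L^2(\Omega)^2$ with compact resolvent \cite{BFSV1}. For $a>0$, the {\bf $\overline\partial$-Robin Laplacian} is $\RR_au:=-\Delta u$ on
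\[
\Dom(\RR_a):=\{u\in H^1(\Omega):\ \db u\in H^1(\Omega),\ 2\overline\nu\db u+au=0\text{ on }\partial\Omega\}.
\]
It is self-adjoint in $L^2(\Omega)$ with discrete positive spectrum \cite[Theorems 1.1 and 1.2]{D1}. We set
\[
\lambda_\Omega(\theta):=\min\big(\sigma(\D_\theta)\cap[0,+\infty)\big),\qquad \mu_\Omega(a):=\min\sigma(\RR_a),
\]
and we let $\Lambda_\Omega$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$.

Let $E(\Omega)\supset H^1(\Omega)$ consist of the functions $g\in L^2(\Omega)$ with $\db g\in L^2(\Omega)$ and with trace in $L^2(\partial\Omega)$. The trace is determined by Green's formula
\begin{equation}\label{eq:green}
2\int_\Omega\big(\dz w\,\overline g+w\,\overline{\db g}\big)=\int_{\partial\Omega}\overline\nu w\,\overline g\qquad\text{for all }w\in H^1(\Omega).
\end{equation}
As in \cite{DMS}, the starting point is the following pair of facts from \cite[Theorems 1.2 and 1.3]{D1}:
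\begin{gather}
\mu_\Omega(a)=\min_{u\in E(\Omega)\setminus\{0\}}\frac{4\int_\Omega|\db u|^2+a\int_{\partial\Omega}|u|^2}{\int_\Omega|u|^2},\label{eq:rayleigh}\\
\mu_\Omega\text{ is an increasing homeomorphism from $(0,+\infty)$ onto $(0,\Lambda_\Omega)$.}\label{eq:homeo}
\end{gather}
For completeness, we derive both from the self-adjointness of $\RR_a$ in Appendix~\ref{app}.

\subsection{The shape optimization problem}

The two conjectures considered in \cite{DMS} are these.

\begin{conjecture}\label{conj:D}
If $m\geq0$ and $\Omega$ is not a disk, then $\lambda_\Omega>\lambda_D$ on $I$.
\end{conjecture}

\begin{conjecture}\label{conj:R}
If $\Omega$ is not a disk, then $\mu_\Omega>\mu_D$ on $(0,+\infty)$.
\end{conjecture}

Their classical models, which we will use, are the Faber-Krahn inequality $\Lambda_\Omega\geq\Lambda_D$ and the isoperimetric inequality $|\partial\Omega|^2\geq4\pi|\Omega|$. In both, equality holds only for disks; see \cite{DK} for the first one.

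The case $m=\theta=0$ was studied variationally in \cite{ABLO}. After \cite{DMS}, Duran \cite{D2} refined the connection between $\lambda_\Omega$ and $\mu_\Omega$, proved both conjectures for thin convex domains, and quantified the regime of large $a$. Recently, Ammari and Qiu \cite{AQ} announced a proof of Conjecture~\ref{conj:D} at $\theta=0$ for all $m\geq0$ and smooth simply connected domains. Their theorem does not cover the regimes $\theta\uparrow\frac\pi2$ and $a\downarrow0$, which are the difficult ones in \cite{DMS}.

\section{Main results}

\subsection{Equivalence of conjectures}

The first statement contains \cite[Theorem 2.1, Corollary 2.2, and Proposition 3.8]{DMS}, together with the converses of the two implications proven there.

\begin{theorem}\label{thm:equiv}
Let $m\geq0$. Then $\lambda_\Omega$ is a decreasing homeomorphism from $I$ onto $(m,\sqrt{\Lambda_\Omega+m^2})$. Moreover,
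\[
\mu_\Omega(a)>\mu_D(a)\quad\Longleftrightarrow\quad\lambda_\Omega(\theta)>\lambda_D(\theta)
\]
in each of the following situations:
\begin{itemize}
\item[$(i)$] $\theta\in I$ is arbitrary and $a=\mu_\Omega^{-1}(\lambda_D(\theta)^2-m^2)$;
\item[$(ii)$] $a>0$ is arbitrary and $\theta=\lambda_\Omega^{-1}\big(\sqrt{\mu_D(a)+m^2}\big)$.
\end{itemize}
In particular, each of Conjectures \ref{conj:D} and \ref{conj:R} implies the other.
\end{theorem}

Our proofs are organized around the set $\Sigma_\Omega$ of pairs $(a,b)\in\R^2$ for which the system
\begin{equation}\label{eq:system}
\begin{cases}
-2\db u=aw&\text{in }\Omega,\\
2\dz w=bu&\text{in }\Omega,\\
w=\nu u&\text{on }\partial\Omega
\end{cases}
\end{equation}
has a nonzero solution $(u,w)\in H^1(\Omega)^2$. The spectrum of $\RR_a$ is a vertical section of $\Sigma_\Omega$, and that of $\D_\theta$ is a section by a line of positive slope. For $a>0$ the lower edge of $\Sigma_\Omega$ is a nonincreasing graph, which such a line crosses only once. This gives Theorem~\ref{thm:equiv}; see Section~\ref{sec:equiv}.

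Several of these ingredients have appeared before. Rescaling one spinor component to reach the infinite mass condition is a device from \cite[Lemma 2]{BFSV2}, and for $\theta=0$ the parameters $a,b$ are those of \cite{AQ}. The monotonicity of $\mu_\Omega(a)/a$ is also used in \cite{DMS}, following \cite{ABLO}. A description of $\lambda_\Omega(\theta)$ by the crossing of two curves is given in \cite[Lemma 2.1 and Theorem 2.2]{D2}. There it builds on the correspondence between first eigenvalues in \cite[Proposition 3.2]{DMS}. Here the crossing is obtained directly, and it replaces that proposition and the auxiliary Lemmas 3.1 and 3.7 of \cite{DMS}.

\subsection{Asymptotic regimes}

The second statement gathers \cite[Theorems 2.4 and 2.5]{DMS}.

\begin{theorem}\label{thm:asympt}
Let $m\geq0$ and suppose that $\Omega$ is not a disk.
\begin{itemize}
\item[$(i)$] There are $a_0>0$ and $\theta_0\in I$ such that $\mu_\Omega>\mu_D$ on $(a_0,+\infty)$ and $\lambda_\Omega>\lambda_D$ on $(-\frac\pi2,\theta_0)$.
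\item[$(ii)$] If $\Omega$ is simply connected, there are $a_1>0$ and $\theta_1\in I$ such that $\mu_\Omega>\mu_D$ on $(0,a_1)$ and $\lambda_\Omega>\lambda_D$ on $(\theta_1,\frac\pi2)$.
\end{itemize}
\end{theorem}

We keep from \cite{DMS} the plan of comparing the slopes of $\mu_\Omega$ and $\mu_D$ at $a=0$ through the inequalities of Carleman and Cauchy-Schwarz. In that paper the slope is identified by a weak compactness argument in $E(\Omega)$. Functions in this space are then carried to the Hardy space of the disk using the Riemann map, nontangential maximal estimates for the Cauchy integral, and a theorem identifying two notions of trace.

The observation that removes these steps is that {\em $a=0$ is an ordinary value for the system \eqref{eq:system}}. Its boundary condition contains no parameter, and $a,b$ enter as a bounded perturbation of one fixed operator. Hence $\Sigma_\Omega$ is closed, and the slope is itself an eigenvalue, with an eigenfunction in $H^1(\Omega)^2$. For $H^1$ functions, Carleman's inequality follows directly in $\Omega$ from Wirtinger's inequality, and its extremals are not needed. The details are in Sections~\ref{sec:asympt} and~\ref{sec:carleman}.

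\subsection{Quantum dots with negative mass}

The third statement is \cite[Theorem 2.7]{DMS}. It involves the constant
\[
S_\Omega:=\inf\bigg\{\frac{\int_{\partial\Omega}|u|^2}{\int_\Omega|u|^2}:\ u\in E(\Omega)\setminus\{0\},\ \db u=0\bigg\}.
\]

\begin{theorem}\label{thm:neg}
Let $m<0$. The smallest $\theta\in I$ with $|m|\in\sigma(\D_\theta)$ exists and equals $\vartheta^{-1}(2|m|/S_\Omega)$. If $\Omega$ is simply connected, this number is at least $\vartheta^{-1}\big(|m|\sqrt{|\Omega|/\pi}\big)$, with equality exactly for disks.
\end{theorem}

In \cite{DMS} the eigenfunction is built from a minimizer for $S_\Omega$, using a regularity estimate, the Euler-Lagrange equation, and the Bergman projection. In Section~\ref{sec:neg} it comes from the closedness of $\Sigma_\Omega$.

Finally, Remark~\ref{rmk:saitoh} shows that simple connectivity can be dropped from Theorems~\ref{thm:asympt} and~\ref{thm:neg} if one quotes a deeper inequality of Saitoh. Nothing else in this note depends on that remark.

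\section{Equivalence of conjectures}\label{sec:equiv}

We first locate both spectra inside $\Sigma_\Omega$, then the two first eigenvalues, and then we prove Theorem~\ref{thm:equiv}.

\subsection{One system for both operators}

For $\theta\in I$ and $m,\lambda\in\R$, set
\[
p_\theta(\lambda):=\Big((\lambda+m)\vartheta(\theta),\ \frac{\lambda-m}{\vartheta(\theta)}\Big).
\]

\begin{lemma}\label{lem:dict}
The set $\Sigma_\Omega$ has the following properties.
\begin{itemize}
\item[$(i)$] $\lambda\in\sigma(\D_\theta)$ if and only if $p_\theta(\lambda)\in\Sigma_\Omega$.
\item[$(ii)$] For $a>0$, $ab\in\sigma(\RR_a)$ if and only if $(a,b)\in\Sigma_\Omega$.
\item[$(iii)$] If $(0,b)\in\Sigma_\Omega$, there is a holomorphic $u\in H^1(\Omega)$ with $b\int_\Omega|u|^2=\int_{\partial\Omega}|u|^2>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, substitute $v=i\vartheta(\theta)w$ in the eigenvalue problem for $\D_\theta$. For $(ii)$, eliminate $w=-\frac2a\db u$ from \eqref{eq:system} and use $\Delta=4\dz\db$. For $(iii)$, let $(u,w)\neq0$ solve \eqref{eq:system} with $a=0$. Then $u$ is holomorphic, and \eqref{eq:green} with $g=u$ is the stated identity. Since $\Delta w=2b\,\db u=0$, both $u$ and $w$ are harmonic. Their traces have the same modulus and cannot both vanish, so $\int_{\partial\Omega}|u|^2>0$.
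\end{proof}

\subsection{The first eigenvalue curves}

By Lemma~\ref{lem:dict}~$(ii)$ and \eqref{eq:rayleigh}, the lower edge of $\Sigma_\Omega$ over $a>0$ is the graph of
\begin{equation}\label{eq:edge}
b_\Omega(a):=\min\{b:(a,b)\in\Sigma_\Omega\}=\frac{\mu_\Omega(a)}a
=\min_{u\in E(\Omega)\setminus\{0\}}\frac{\frac4a\int_\Omega|\db u|^2+\int_{\partial\Omega}|u|^2}{\int_\Omega|u|^2}.
\end{equation}
This function is positive and continuous by \eqref{eq:homeo}. The last expression shows that it is nonincreasing and, taking $u=1$, bounded. Hence it extends continuously to $a=0$, with
\begin{equation}\label{eq:upper}
0<b_\Omega(0)\leq|\partial\Omega|/|\Omega|.
\end{equation}

\begin{lemma}\label{lem:cross}
Let $m\geq0$ and $\theta\in I$. Then $\lambda_\Omega(\theta)$ is the unique $\lambda>m$ such that
\begin{equation}\label{eq:cross}
\mu_\Omega\big((\lambda+m)\vartheta(\theta)\big)=\lambda^2-m^2.
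\end{equation}
\end{lemma}

\begin{proof}
The function
\[
\lambda\mapsto b_\Omega\big((\lambda+m)\vartheta(\theta)\big)-\frac{\lambda-m}{\vartheta(\theta)}
\]
is continuous and strictly decreasing on $[0,+\infty)$, positive at $\lambda=m$, and tends to $-\infty$. So it has exactly one zero $\lambda_*$, and $\lambda_*>m$. For $\lambda>m$, its vanishing is equivalent to \eqref{eq:cross}.

The point $p_\theta(\lambda_*)$ lies on the graph \eqref{eq:edge}, hence in $\Sigma_\Omega$. If $0\leq\lambda<\lambda_*$, then $p_\theta(\lambda)$ either has positive abscissa and lies strictly below that graph, or is the origin (when $\lambda=m=0$). By \eqref{eq:edge} and Lemma~\ref{lem:dict}~$(iii)$, it is not in $\Sigma_\Omega$. Thus $\lambda_\Omega(\theta)=\lambda_*$ by Lemma~\ref{lem:dict}~$(i)$.
\end{proof}

\subsection{Proof of the equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Given $\lambda>m$, view \eqref{eq:cross} as an equation for $\theta$. By \eqref{eq:homeo}, it has one solution if $\lambda^2-m^2<\Lambda_\Omega$ and none otherwise. Therefore $\lambda_\Omega$ is a bijection onto $(m,\sqrt{\Lambda_\Omega+m^2})$, and
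\begin{equation}\label{eq:inverse}
(\lambda+m)\,\vartheta\big(\lambda_\Omega^{-1}(\lambda)\big)=\mu_\Omega^{-1}(\lambda^2-m^2).
\end{equation}
By this formula the bijection $\lambda_\Omega^{-1}$ is continuous and tends to $-\frac\pi2$ as $\lambda\uparrow\sqrt{\Lambda_\Omega+m^2}$. Hence it is a decreasing homeomorphism, and so is $\lambda_\Omega$.

Now fix a level $\lambda\in(m,\sqrt{\Lambda_D+m^2})$. Since $\Lambda_D\leq\Lambda_\Omega$, we can define
\[
a_G:=\mu_G^{-1}(\lambda^2-m^2),\qquad\theta_G:=\lambda_G^{-1}(\lambda)\qquad\text{for }G\in\{\Omega,D\}.
\]
For either $a\in\{a_\Omega,a_D\}$ and either $\theta\in\{\theta_\Omega,\theta_D\}$, we have
\begin{equation}\label{eq:chain}
\mu_\Omega(a)>\mu_D(a)\iff a_\Omega<a_D\iff\theta_\Omega>\theta_D\iff\lambda_\Omega(\theta)>\lambda_D(\theta).
\end{equation}
The outer equivalences follow from strict monotonicity, because $\mu_\Omega(a_\Omega)=\mu_D(a_D)$ and $\lambda_\Omega(\theta_\Omega)=\lambda_D(\theta_D)$. The middle one holds because $a_G=(\lambda+m)\vartheta(\theta_G)$ by \eqref{eq:inverse}.

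Statement $(i)$ is \eqref{eq:chain} at the level $\lambda=\lambda_D(\theta)$, where $(a,\theta)=(a_\Omega,\theta_D)$. Statement $(ii)$ is \eqref{eq:chain} at the level $\lambda=\sqrt{\mu_D(a)+m^2}$, where $(a,\theta)=(a_D,\theta_\Omega)$.
\end{proof}

\section{Asymptotic regimes}\label{sec:asympt}

In this section we prove Theorem~\ref{thm:asympt}. The passage to the limit $a\downarrow0$ is done by the next lemma.

\begin{lemma}\label{lem:closed}
The set $\Sigma_\Omega$ is closed. In particular, $(0,b_\Omega(0))\in\Sigma_\Omega$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the operator $\D_\theta$ with $\theta=m=0$. A pair $(u,w)$ solves \eqref{eq:system} if and only if $(u,iw)$ lies in the kernel of $\mathcal H-\operatorname{diag}(b,a)$. This operator is self-adjoint and its domain is compactly embedded in $L^2(\Omega)^2$, so it has trivial kernel if and only if it has a bounded inverse. By the Neumann series, the latter is an open condition on $(a,b)$.
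\end{proof}

We also need Carleman's inequality \cite{C} in the following form, which is proven in Section~\ref{sec:carleman}.

\begin{lemma}\label{lem:carleman}
If $\Omega$ is simply connected and $u\in H^1(\Omega)$ is holomorphic, then
\[
4\pi\int_\Omega|u|^4\leq\Big(\int_{\partial\Omega}|u|^2\Big)^2.
\]
\end{lemma}

\begin{proposition}\label{prop:slope}
If $\Omega$ is simply connected, then $b_\Omega(0)\geq2\sqrt{\pi/|\Omega|}$, with equality exactly for disks.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:closed} and~\ref{lem:dict}~$(iii)$, there is a holomorphic $u\in H^1(\Omega)$ with $\int_\Omega|u|^2=1$ and $\int_{\partial\Omega}|u|^2=b_\Omega(0)$. Lemma~\ref{lem:carleman} and the Cauchy-Schwarz inequality give
\[
b_\Omega(0)^2\geq4\pi\int_\Omega|u|^4\geq\frac{4\pi}{|\Omega|}.
\]
If equality holds throughout, then $|u|$ is constant, and hence so is $u$. Then $b_\Omega(0)=|\partial\Omega|/|\Omega|$, so $|\partial\Omega|^2=4\pi|\Omega|$ and $\Omega$ is a disk. Conversely, for a disk equality follows from \eqref{eq:upper}.
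\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asympt}]
By \eqref{eq:homeo} and the Faber-Krahn inequality,
\[
\lim_{a\uparrow+\infty}\big(\mu_\Omega(a)-\mu_D(a)\big)=\Lambda_\Omega-\Lambda_D>0.
\]
If $\Omega$ is simply connected, Proposition~\ref{prop:slope} gives
\[
\lim_{a\downarrow0}\frac{\mu_\Omega(a)-\mu_D(a)}a=b_\Omega(0)-b_D(0)>0.
\]
This proves both claims on $\mu_\Omega$. By \eqref{eq:chain} for the pair $(a_D,\theta_D)$, the inequality $\lambda_\Omega(\theta)>\lambda_D(\theta)$ is equivalent to $\mu_\Omega(a)>\mu_D(a)$ at $a=\mu_D^{-1}(\lambda_D(\theta)^2-m^2)$. This value of $a$ tends to $+\infty$ as $\theta\downarrow-\frac\pi2$ and to $0$ as $\theta\uparrow\frac\pi2$, which proves the claims on $\lambda_\Omega$.
\end{proof}

\section{Carleman's inequality}\label{sec:carleman}

It is classical that Lemma~\ref{lem:carleman} is an isoperimetric inequality for the curve traced by a primitive of $u^2$. That curve may cross itself, but Hurwitz's argument \cite{H} applies to any closed curve. It rests on Wirtinger's inequality: if $\gamma:\R\to\C$ is $C^1$ and $L$-periodic with mean zero, then $\|\gamma\|_{L^2(0,L)}\leq\frac L{2\pi}\|\gamma'\|_{L^2(0,L)}$, by Parseval's identity.

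\begin{proof}[Proof of Lemma~\ref{lem:carleman}]
We may assume that $u\not\equiv0$. The distance $d$ to $\partial\Omega$ is $C^2$ in $\overline\Omega$ near $\partial\Omega$. For small $t>0$, the set $\Omega_t:=\{z\in\Omega:d(z)>t\}$ is bounded by a single $C^2$ Jordan curve with outer normal $-\nabla d$. We discard the countably many $t$ for which $u$ has a zero on this curve.

Since $\Omega$ is simply connected, $u^2$ has a holomorphic primitive $U$. As $z$ runs positively along $\partial\Omega_t$, the point $U(z)$ traces a regular closed curve of length $L_t:=\int_{\partial\Omega_t}|u|^2$. Let $\gamma$ be its arc-length parametrization. Adding a constant to $U$, we can assume that $\gamma$ has mean zero. By Stokes' theorem and the inequalities of Cauchy-Schwarz and Wirtinger,
\begin{equation}\label{eq:hurwitz}
\int_{\Omega_t}|u|^4=\int_{\Omega_t}|U'|^2=\frac1{2i}\oint_{\partial\Omega_t}\overline U\,dU
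=\frac1{2i}\int_0^{L_t}\overline\gamma\,\gamma'
\leq\frac{L_t}{4\pi}\int_0^{L_t}|\gamma'|^2=\frac{L_t^2}{4\pi}.
\end{equation}
Since $|u|^2\in W^{1,1}(\Omega)$, the divergence theorem gives
\[
L_t-\int_{\partial\Omega}|u|^2=\int_{\Omega\setminus\Omega_t}\operatorname{div}\big(|u|^2\nabla d\big)\longrightarrow0\qquad\text{as }t\downarrow0.
\]
Letting $t\downarrow0$ in \eqref{eq:hurwitz} finishes the proof.
\end{proof}

\begin{remark}\label{rmk:saitoh}
Simple connectivity is used only to obtain the bound $4\pi\int_{\Omega_t}|u|^4\leq L_t^2$. Saitoh \cite{Sa} proved that
\[
4\pi\int_G|fg|^2\leq\int_{\partial G}|f|^2\int_{\partial G}|g|^2
\]
for every bounded domain $G$ whose boundary consists of finitely many disjoint analytic Jordan curves, and all $f,g$ in the Hardy class of index $2$ of $G$. This includes functions holomorphic near $\overline G$. Take $f=g=u$, which is holomorphic near $\overline{\Omega_t}$, and approximate each component of $\partial\Omega_t$ in $C^1$ by analytic curves. The bound follows for any connectivity. Consequently, Proposition~\ref{prop:slope} and Theorems~\ref{thm:asympt} and~\ref{thm:neg} hold for all bounded $C^2$ domains.
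\end{remark}

\section{Quantum dots with negative mass}\label{sec:neg}

For negative mass, the eigenvalue $|m|$ corresponds to the section of $\Sigma_\Omega$ by the axis $a=0$.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
By Lemma~\ref{lem:dict}~$(iii)$, every $(0,b)\in\Sigma_\Omega$ satisfies $b\geq S_\Omega$. By Lemma~\ref{lem:closed}, $(0,b_\Omega(0))$ is such a point. Testing \eqref{eq:edge} with holomorphic functions gives $b_\Omega(0)\leq S_\Omega$. Therefore
\[
\min\{b:(0,b)\in\Sigma_\Omega\}=b_\Omega(0)=S_\Omega.
\]
For $m<0$ we have $p_\theta(|m|)=(0,2|m|/\vartheta(\theta))$, and $\theta\mapsto2|m|/\vartheta(\theta)$ is an increasing bijection from $I$ onto $(0,+\infty)$. By Lemma~\ref{lem:dict}~$(i)$, the smallest $\theta$ with $|m|\in\sigma(\D_\theta)$ is thus the solution of $2|m|/\vartheta(\theta)=S_\Omega$. The last assertion follows from Proposition~\ref{prop:slope}, since $\vartheta^{-1}$ is strictly decreasing.
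\end{proof}

\appendix

\section{The first eigenvalue of the $\overline\partial$-Robin Laplacian}\label{app}

We prove here the facts \eqref{eq:rayleigh} and \eqref{eq:homeo}, which \cite{DMS} quotes from \cite{D1}. Norms and scalar products without subscript are those of $L^2(\Omega)$. Formula \eqref{eq:green} with $w=-2\db f$ gives
\[
\langle\RR_af,g\rangle=q_a(f,g):=4\int_\Omega\db f\,\overline{\db g}+a\int_{\partial\Omega}f\,\overline g
\qquad\text{for }f\in\Dom(\RR_a),\ g\in E(\Omega).
\]
So a normalized first eigenfunction $u_a$ satisfies $q_a(u_a,u_a)=\mu_\Omega(a)$. For $g\in E(\Omega)$ and $f:=\RR_a^{-1}g$,
\[
\|g\|^4=|q_a(f,g)|^2\leq q_a(f,f)\,q_a(g,g)=\langle g,\RR_a^{-1}g\rangle\,q_a(g,g)\leq\frac{\|g\|^2}{\mu_\Omega(a)}\,q_a(g,g).
\]
This proves \eqref{eq:rayleigh}.

As a minimum of affine functions, $\mu_\Omega$ is concave, hence continuous. The trace of $u_a$ is nonzero. Otherwise $u_a$ and $\db u_a$ would both lie in $H^1_0(\Omega)$, and the extension of $u_a$ by zero would be an eigenfunction of $-\Delta$ in $L^2(\R^2)$, which the Fourier transform rules out. Hence $\mu_\Omega(a')\leq q_{a'}(u_a,u_a)<\mu_\Omega(a)$ for $0<a'<a$. Testing \eqref{eq:rayleigh} with $u=1$ shows that $\mu_\Omega(a)\to0$ as $a\downarrow0$. Testing it with $u\in H^1_0(\Omega)$, for which $2\|\db u\|=\|\nabla u\|$, shows that $\mu_\Omega\leq\Lambda_\Omega$.

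For the limit $a\uparrow+\infty$ we use an estimate of the type of Sperb \cite{Sp}; see also \cite[Theorem 2.4]{D2}. Write $u_a=f+h$ with $f\in H^1_0(\Omega)$ and $h\in H^1(\Omega)$ harmonic. Integration by parts gives $\langle\db f,\db h\rangle=0$, so $\Lambda_\Omega\|f\|^2\leq4\|\db f\|^2\leq\mu_\Omega(a)$. If $\phi\in H^1_0(\Omega)$ solves $\Delta\phi=h$, then $H^2$ regularity gives
\[
\|h\|^2=\int_{\partial\Omega}\overline h\,\partial_\nu\phi\leq C\|h\|_{L^2(\partial\Omega)}\|h\|,
\]
with $C$ depending only on $\Omega$. Since $a\|h\|_{L^2(\partial\Omega)}^2\leq\mu_\Omega(a)$, we obtain
\[
1\leq\|f\|+\|h\|\leq\sqrt{\mu_\Omega(a)}\,\big(\Lambda_\Omega^{-1/2}+Ca^{-1/2}\big).
\]
Thus $\mu_\Omega(a)\to\Lambda_\Omega$ as $a\uparrow+\infty$, and \eqref{eq:homeo} follows.

\end{document}
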